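\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\m}{\widetilde{m}}
\newcommand{\Et}[2]{\textnormal{\'Et}_{#1}^{#2}}

\title{Counting $S_n$-extensions with prescribed norms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monnet proved that, for $n=3,4,5$, a finitely generated subgroup of the
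multiplicative group of a number field consists of norms from a positive
proportion of its $S_n$-extensions of degree $n$. The proportion is an Euler
product, and it equals $1$ only for groups of $n$th powers. We give a short proof
of this theorem. We then evaluate the finite Euler factors by a single formula,
valid in every degree and residue characteristic. For $n=4$, it replaces
Monnet's exponential-time algorithms at primes over $2$ by a polynomial-time one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a number field and $\cA$ is a finitely generated subgroup of
$k^\times$. How many extensions $K/k$ have every element of $\cA$ as a norm?
Frei, Loughran, and Newton \cite{FLN} answered this for abelian extensions.
Monnet answered it for $S_4$-quartics in \cite{Mon22}, and added $S_3$-cubics and
$S_5$-quintics in \cite{Mon24}. Our purpose is to simplify the proofs of the
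latter paper.

Following Monnet, call an extension of degree $n$ an \emph{$S_n$-$n$-ic} if its
normal closure has Galois group $S_n$. Let $N_{k,n}(X)$ count the isomorphism
classes of $S_n$-$n$-ics $K/k$ whose relative discriminant has norm at most $X$.
Let $N_{k,n}(X;\cA)$ count those which also satisfy
$\cA\subseteq N_{K/k}K^\times$.

\subsection{Qualitative results}

The main theorem is the following \cite[Theorem~1.1]{Mon24}.

\begin{theorem}\label{thm-main}
Let $n\in\{3,4,5\}$. The limit
$$
\lim_{X\to\infty}\frac{N_{k,n}(X;\cA)}{N_{k,n}(X)}
$$
exists and lies in $(0,1]$. It equals $1$ exactly when $\cA\subseteq k^{\times n}$.
\end{theorem}

Its quantitative form \cite[Theorem~1.4]{Mon24} needs some notation. For a
completion $F$ of $k$, let $\Et{n/F}{}$ be the finite set of \'etale $F$-algebras
of degree $n$, up to isomorphism. Call an \'etale algebra $L$ \emph{good} if
$\cA\subseteq N_{L/F}L^\times$, and let $\Et{n/F}{\cA}$ be the set of good
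algebras of degree $n$. If $F$ is $p$-adic with residue field of size $q$, the
\emph{pre-mass} and \emph{mass} of $S\subseteq\Et{n/F}{}$ are
$$
\m(S)=\sum_{L\in S}\frac{1}{D(L/F)\,\#\Aut(L/F)},\qquad m(S)=(1-q^{-1})\,\m(S),
$$
where $D(L/F)$ is the norm of the discriminant. If $F$ is archimedean, put
$m(S)=\sum_{L\in S}1/\#\Aut(L/F)$. For each place $\p$ of $k$, set
$m_{\cA,\p}=m\big(\Et{n/k_\p}{\cA}\big)$.

\begin{theorem}\label{thm-product}
Let $n\in\{3,4,5\}$. Then
$$
\lim_{X\to\infty}\frac{N_{k,n}(X;\cA)}{X}
=\frac12\Res_{s=1}\zeta_k(s)\prod_\p m_{\cA,\p}>0 .
$$
\end{theorem}

We also recover the conditional statement in higher degree
\cite[Theorems~1.4 and~2.17]{Mon24}.

\begin{theorem}\label{thm-conditional}
Let $n\geq6$, and assume the Malle--Bhargava heuristics in degree $n$. Then
Theorems~\ref{thm-main} and~\ref{thm-product} hold for $n$, with the condition
$\cA\subseteq k^{\times n}$ replaced by $\cA\subseteq k_\p^{\times n}$ for all $\p$.
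\end{theorem}

These theorems are proved in Section~\ref{sec-general}, from three short lemmas.
We keep Monnet's plan of reducing to local conditions and applying the counting
theorem of Bhargava, Shankar, and Wang \cite{BSW}. Such an input is unavoidable,
since the case $\cA=1$ of Theorem~\ref{thm-product} is their count of all
$S_n$-$n$-ics. The rest of the proof of Theorem~\ref{thm-main} changes as follows.
\begin{itemize}
\item Monnet obtains positivity from the norm groups of ``predictable'' splitting
symbols and Bhargava's mass formulae \cite{Bha07}. We obtain it from the class
equation of $S_n$, in the same lemma that checks the hypothesis of the counting
theorem.
\item Monnet settles the case of equality with the existence theorem of local
class field theory and the Grunwald--Wang theorem. We use one Frobenius element
and the extension $k_\p(\sqrt[n]{\pi})$.
\item Monnet quotes the Hasse norm principle for $S_n$-$n$-ics. We deduce it in a
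few lines from Tate's general description of the obstruction.
\end{itemize}

\begin{remark}
The norm principle just mentioned is due to Voskresenski\u{\i} and
Kunyavski\u{\i}; see \cite{Vos}. As far as we recall, the idea of proving it with
simple reflections goes back to Klyachko \cite{Kly}, and we claim no novelty for
it. The factor $1-q^{-2}$ in Lemma~\ref{lem-small} is familiar from counts of
fields with squarefree discriminant \cite{Bha14}, and the assertion about units
there is also in \cite[Lemma~2.7]{Mon24}. The fixed-point argument in
Lemma~\ref{lem-non-norm} is a classical one of Jordan and Frobenius.
\end{remark}

\subsection{Computing the masses}

The remaining results evaluate the Euler factors. They are not needed for the
theorems above.

At a complex place the only algebra is $\C^n$, so the mass is $1/n!$. At a real
place, $\R^{n-2s}\times\C^s$ has mass $1/(2^ss!(n-2s)!)$, and it is good unless
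$2s=n$ and $\cA$ contains a negative element.

Now let $F$ be a $p$-adic field and $\cA$ a subgroup of $F^\times$. Define
integers $c(E)$, for finite abelian extensions $E/F$, by the recursion
\begin{equation}\label{eq-c}
\sum_{F\subseteq E'\subseteq E}c(E')=
\begin{cases}1&\text{if $E$ is good},\\0&\text{otherwise}.\end{cases}
\end{equation}
Define polynomials $P_{d,r}(Q)$ in $Q^{-1}$ by
$$
\sum_{r\geq0}P_{d,r}(Q)\,t^r=\prod_{e\geq1}\big(1-Q^{1-e}t^e\big)^{-1/d}.
$$
Thus $P_{d,1}=\frac1d$ and $P_{2,2}(Q)=\frac38+\frac1{2Q}$, while the coefficient
of $Q^{-j}$ in $P_{1,n}(Q)$ is the number of partitions of $n$ into $n-j$
positive parts.

\begin{theorem}\label{thm-mass}
For every $n\geq1$ and every $p$, we have
$$
\m\big(\Et{n/F}{\cA}\big)=\sum_{dr=n}\ \
\sum_{\substack{E/F\ \mathrm{abelian}\\ [E:F]=d}}
c(E)\,\frac{P_{d,r}(q_E)}{D(E/F)^r}.
$$
\end{theorem}

Monnet computes this pre-mass, for $n$ prime and for $n=4$, by sorting the
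algebras by splitting symbol and Galois closure group \cite[Sections~3--4]{Mon24}.
Theorem~\ref{thm-mass} makes those finer counts unnecessary, and we do not
reproduce them. The next three corollaries take the place of
\cite[Theorems~1.7, 1.8 and~4.1]{Mon24} in evaluating the Euler product.

\begin{corollary}\label{cor-prime}
For every prime $\ell$, including $\ell=p$, we have
$$
\m\big(\Et{\ell/F}{\cA}\big)=P_{1,\ell}(q)-\frac{1-q^{1-\ell}}{\ell(\ell-1)}
\sum_{j\geq0}
\frac{[F^\times:U_jF^{\times\ell}]-[F^\times:\cA U_jF^{\times\ell}]}{q^{(\ell-1)j}}.
$$
\end{corollary}

For $n=4$ the answer involves three counts of characters $\chi$ of $F^\times$ by
conductor:
\begin{align*}
x_a&=\#\{\chi:\chi^2=1,\ \mff(\chi)=a\},\\
y_a&=\#\{\chi:\chi^2=1,\ \mff(\chi)=a,\ \chi(\cA)=1\},\\
z_{a,b}&=\#\{\chi:\chi^4=1,\ \mff(\chi^2)=a,\ \mff(\chi)=b,\ \chi(\cA)=\{\pm1\}\}.
\end{align*}
Put $Q_0=q^2$ and $Q_a=q$ for $a>0$. Put $\kappa(a,b)=q^{-a-2b}$ for $a\leq b$,
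and $\kappa(a,b)=2q^{-2a-b}-q^{-3a}$ for $a>b$.

\begin{corollary}\label{cor-quartic}
For every $p$, including $p=2$, we have
\begin{align*}
\m\big(\Et{4/F}{\cA}\big)={}&\Big(1+\frac1q+\frac2{q^2}+\frac1{q^3}\Big)
-\sum_a\frac{x_a-y_a}{q^{2a}}\Big(\frac38+\frac1{2Q_a}\Big)\\
&-\frac18\sum_{a,b}\frac{z_{a,b}}{q^{a+2b}}
+\frac1{24}\sum_{a,b}(2x_ax_b-3y_ax_b+y_ay_b)\,\kappa(a,b).
\end{align*}
\end{corollary}

\begin{corollary}\label{cor-time}
Let $[F:\Q_2]=N$, and suppose we are given $s\geq1$ elements generating $\cA$
modulo fourth powers. Then $\m\big(\Et{4/F}{\cA}\big)$ can be computed with
$O(N(N+s))$ operations in $F$ and $O(e_F^2N^2(N+s))$ further bit operations.
\end{corollary}

The two bounds in \cite[Theorem~1.8]{Mon24} are $O(e_Fs4^NN^3)$ and
$O(e_F2^{s+N}N^3)$ field operations, so Corollary~\ref{cor-time} implies both.

\begin{remark}
The generating function in the proof of Theorem~\ref{thm-mass} adapts Kedlaya's
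derivation \cite[Section~4]{Ked} of Bhargava's mass formula, which is the case
$\cA=1$. Masses of fields containing a fixed Galois extension also appear in
\cite[Section~5.5]{Bre}.
\end{remark}

\subsection{Index of notation}

For a $p$-adic field $F$ we use the following.
\begin{enumerate}
\item $q=q_F$: the size of the residue field.
\item $e_F$: the valuation of $p$.
\item $\pi$: a uniformiser.
\item $U_j$: the group $\mathcal{O}_F^\times$ if $j=0$, and
$1+\pi^j\mathcal{O}_F$ if $j\geq1$.
\item $\mff(\chi)$: for a character $\chi:F^\times\to\C^\times$ of finite order,
the least $j\geq0$ with $\chi(U_j)=1$.
\item $\overline F$: a fixed algebraic closure, inside which abelian extensions
are taken.
\end{enumerate}

\section{Results for general $n$}\label{sec-general}

In this section we prove Theorems~\ref{thm-main}--\ref{thm-conditional}. Besides
basic algebraic number theory and Chebotarev's density theorem, we use two
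results from the literature.

\begin{theorem}[{\cite[Theorem~2]{BSW}}]\label{thm-BSW}
Let $n\in\{3,4,5\}$, and choose $\Sigma_\p\subseteq\Et{n/k_\p}{}$ for each place
$\p$. Suppose that, for all but finitely many $\p$, the set $\Sigma_\p$ contains
every algebra whose discriminant has valuation at most $1$. Then the number of
fields $K$ counted by $N_{k,n}(X)$ with $K\otimes_kk_\p\in\Sigma_\p$ for all $\p$
is $CX+o(X)$, where
$$
C=\frac12\Res_{s=1}\zeta_k(s)\prod_\p m(\Sigma_\p)<\infty .
$$
\end{theorem}

The \emph{Malle--Bhargava heuristics} assert the same statement for $n\geq6$.

\begin{theorem}[{Tate; \cite[Theorem~6.10 and p.~307]{PR}}]\label{thm-Tate}
Let $K/k$ be any field extension of degree $n$. Let $G\subseteq S_n$ be the
Galois group of its normal closure, acting on $J=\Z^n/\Z(1,\dots,1)$. The group
of elements of $k^\times$ that are norms from every $K\otimes_kk_\p$, taken
modulo $N_{K/k}K^\times$, is dual to
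$$
\ker\Big(H^2(G,J)\to\prod_HH^2(H,J)\Big),
$$
where $H$ runs over the decomposition subgroups of $G$.
\end{theorem}

\subsection{Passing to local conditions}

\begin{lemma}\label{lem-HNP}
Let $K/k$ be an $S_n$-$n$-ic. Then $\cA\subseteq N_{K/k}K^\times$ if and only if
$K\otimes_kk_\p$ is good for all $\p$.
\end{lemma}

\begin{proof}
We show that the kernel in Theorem~\ref{thm-Tate} vanishes. Let
$V=J\otimes\Q/\Z$, the quotient of $(\Q/\Z)^n$ by its diagonal. As $J\otimes\Q$
is uniquely divisible, we may replace $H^2(-,J)$ by $H^1(-,V)$.

Let $\gamma:S_n\to V$ be a cocycle whose class lies in the kernel, and let
$s_i=(i\ \ i+1)$ for $1\leq i<n$. By Chebotarev, $\langle s_i\rangle$ is a
decomposition group, so the equation
$$
\gamma(s_i)=s_iv-v
$$
has a solution $v\in V$ for each $i$. Its right-hand side depends only on
$v_{i+1}-v_i$. These $n-1$ differences can be prescribed independently, so a
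single $v$ solves all the equations. The $s_i$ generate $S_n$, so $\gamma$ is the
coboundary of $v$.
\end{proof}

\begin{lemma}\label{lem-small}
Let $F$ be $p$-adic with $p$ odd, and let $n\geq3$. Let $T\subseteq\Et{n/F}{}$
consist of the algebras whose discriminant has valuation at most $1$. Then every
element of $\mathcal{O}_F^\times$ is a norm from every $L\in T$, and
$m(T)=1-q^{-2}$.
\end{lemma}

\begin{proof}
A field with ramification index $e$ and inertia degree $f$ has discriminant
valuation at least $f(e-1)$, with equality if it is tame. So $T$ consists of the
unramified algebras and the products $E\times M$, where $E$ is one of the two
ramified quadratic fields and $M$ is unramified of degree $n-2\geq1$. Each of
these has an unramified factor, from which all units are norms.

Via Frobenius, unramified algebras of degree $r$ correspond to conjugacy classes
of $S_r$, and their automorphism groups to centralisers. By the class equation,
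their total pre-mass is $1$. Therefore
$m(T)=(1-q^{-1})\big(1+2\cdot\frac1{2q}\big)=1-q^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-product}]
By Lemma~\ref{lem-HNP}, we are counting the fields that satisfy the local
conditions $\Sigma_\p=\Et{n/k_\p}{\cA}$. At all but finitely many $\p$, the
residue characteristic is odd and $\cA$ consists of units. There,
Lemma~\ref{lem-small} gives $T\subseteq\Sigma_\p$. Hence Theorem~\ref{thm-BSW}
applies, and $m_{\cA,\p}\geq1-q_{k_\p}^{-2}$ at these places. The remaining
masses are positive, because $k_\p^n$ is good. Since $\zeta_k(2)<\infty$, the
product is positive.
\end{proof}

\subsection{The case of equality}

\begin{lemma}\label{lem-non-norm}
Let $n\in\{3,4,5\}$ and $\alpha\in k^\times\setminus k^{\times n}$. For some $\p$
and some $L\in\Et{n/k_\p}{}$, the element $\alpha$ is not a norm from $L$.
\end{lemma}

\begin{proof}
The polynomial $t^n-\alpha$ has no root in $k$. If $n$ is prime, it is therefore
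irreducible: a root of degree $d<n$ would have norm $b$ with $b^n=\alpha^d$,
forcing $\alpha\in k^{\times n}$. If $n=4$, it is irreducible or a product of two
irreducible quadratics.

Some element of its Galois group fixes no root. In the irreducible case, this is
because the average number of fixed roots is $1$, while the identity fixes $n$.
In the other case, it is because a group is not the union of two proper
subgroups. By Chebotarev, there is a prime $\p$ at which $\alpha$ is a unit but
not an $n$th power residue.

Take the totally ramified extension $L=k_\p(\sqrt[n]{\pi})$, and suppose that
$\alpha=N_{L/k_\p}u$. Then $u$ is a unit, with the same residue as some
$a\in\mathcal{O}_{k_\p}$. All conjugates of $u$ have this residue too, so
$\alpha\equiv a^n\pmod\p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Theorem~\ref{thm-product} to $\cA$ and to the trivial group. The limit
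exists, is positive, and equals $\prod_\p m_{\cA,\p}/m_{1,\p}$. Each factor is at
most $1$, with equality exactly when every algebra in $\Et{n/k_\p}{}$ is good. If
$\cA\subseteq k^{\times n}$, this holds for all $\p$, since $a^n$ is the norm of
$a$. Otherwise it fails for some $\p$, by Lemma~\ref{lem-non-norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conditional}]
Only Lemma~\ref{lem-non-norm} needs a substitute, and here we argue much as in
\cite{Mon24}. If $\alpha\notin k_\p^{\times n}$, take a character of
$k_\p^\times/k_\p^{\times n}$ that is nontrivial at $\alpha$. By local class
field theory, its kernel is the norm group of a cyclic extension $E$ of degree
$d\mid n$. Then $\alpha$ is not a norm from the algebra $E^{n/d}$.
\end{proof}

\section{Local masses for general $n$}

The goal of this section is Theorem~\ref{thm-mass}. From now on, $F$ is $p$-adic.
We use three standard facts from local class field theory \cite{Ser79}, together
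with Serre's mass formula \cite[Th\'eor\`eme~1]{Ser78}.
\begin{enumerate}
\item[(a)] The map $E\mapsto N_{E/F}E^\times$ is an inclusion-reversing bijection
from finite abelian extensions of $F$ to finite-index subgroups of $F^\times$,
and $F^\times/N_{E/F}E^\times\cong\Gal(E/F)$.
\item[(b)] A finite extension has the same norm group as its maximal abelian
subextension.
\item[(c)] If $E/F$ is abelian, then $D(E/F)=\prod_\chi q^{\mff(\chi)}$, where
$\chi$ runs over the characters of $F^\times/N_{E/F}E^\times$.
\item[(d)] We have $\sum_MD(M/F)^{-1}=eq^{1-e}$, where $M\subseteq\overline F$
runs over the totally ramified extensions of degree $e$.
\end{enumerate}

\begin{lemma}\label{lem-containing}
Let $E/F$ be Galois of degree $d$. The \'etale $F$-algebras of degree $dr$ in
which every field factor contains a copy of $E$ have total pre-mass
$P_{d,r}(q_E)/D(E/F)^r$.
\end{lemma}

\begin{proof}
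Call this pre-mass $\mu_r$, with $\mu_0=1$. Write $w(L)=\m(\{L\})$ and
$D=D(E/F)$. For pairwise nonisomorphic fields $M$, we have
$w(\prod M^{a_M})=\prod w(M)^{a_M}/a_M!$. Hence
$$
\log\sum_{r\geq0}\mu_rt^r=\sum_Mw(M)\,t^{[M:F]/d},
$$
where $M$ runs over the $F$-isomorphism classes of finite extensions containing a
copy of $E$. Such a class has $[M:F]/\#\Aut(M/F)$ members inside $\overline F$.
All of them contain $E$, because $E/F$ is Galois. So the right-hand side is
$$
\sum_{E\subseteq M\subseteq\overline F}\frac{t^{[M:E]}}{[M:F]\,D(M/F)}.
$$
Each $M$ here is totally ramified of some degree $e$ over the unramified
extension $E_f/E$ of some degree $f$, and $D(M/F)=D^{ef}D(M/E_f)$. Applying (d)
over each $E_f$, we obtain
$$
\sum_{e,f\geq1}\frac{(t/D)^{ef}}{def}\cdot e\,q_E^{f(1-e)}
=-\frac1d\sum_{e\geq1}\log\big(1-q_E^{1-e}(t/D)^e\big).
$$
Now exponentiate and compare coefficients.
\end{proof}

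\begin{proof}[Proof of Theorem~\ref{thm-mass}]
For an \'etale algebra $L$, let $E_L\subseteq\overline F$ be the intersection of
the maximal abelian subextensions of its field factors. The norm group of $L$ is
the product of the norm groups of these factors. By (a) and (b), this is the norm
group of $E_L$. So \eqref{eq-c} shows that $\sum_{E\subseteq E_L}c(E)$ is $1$ if
$L$ is good and $0$ otherwise. It follows that
$$
\m\big(\Et{n/F}{\cA}\big)=\sum_Ec(E)\,\m\big(\{L\in\Et{n/F}{}:E\subseteq E_L\}\big).
$$
The condition $E\subseteq E_L$ says that every field factor of $L$ contains a
copy of $E$. It forces $[E:F]$ to divide $n$, and Lemma~\ref{lem-containing}
gives the result.
\end{proof}

\section{Prime degree extensions}

\begin{proof}[Proof of Corollary~\ref{cor-prime}]
We have $c(F)=1$. A cyclic extension $E$ of degree $\ell$ has $c(E)=0$ if it is
good, and $c(E)=-1$ otherwise. It corresponds to $\ell-1$ nontrivial characters,
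all with the same conductor. So Theorem~\ref{thm-mass} and (c) give
$$
\m\big(\Et{\ell/F}{\cA}\big)=P_{1,\ell}(q)-\frac1{\ell(\ell-1)}
\sum_{\chi^\ell=1,\ \chi(\cA)\neq1}q^{(1-\ell)\mff(\chi)}.
$$
Substitute $q^{(1-\ell)\mff}=(1-q^{1-\ell})\sum_{j\geq\mff}q^{(1-\ell)j}$. The
number of $\chi$ in the sum with $\mff(\chi)\leq j$ is
$[F^\times:U_jF^{\times\ell}]-[F^\times:\cA U_jF^{\times\ell}]$, as required.
\end{proof}

\begin{remark}
The index $h_j=[F^\times:U_jF^{\times\ell}]$ is given by the standard structure
of the unit group \cite[Chapter~I, \S\S5--6]{FV}. If $p\neq\ell$, then $h_0=\ell$
and $h_j=\ell\gcd(\ell,q-1)$ for $j\geq1$. If $p=\ell$, then
$h_j=pq^{j-\lceil j/p\rceil}$ for $j\leq pe_F/(p-1)$, and
$h_j=pq^{e_F}\#\mu_p(F)$ for larger $j$. In each case
$U_j\subseteq F^{\times\ell}$ in the second range, so the series in
Corollary~\ref{cor-prime} is geometric from there on.
\end{remark}

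\section{$S_4$-quartic extensions}

\subsection{A formula at every prime}

\begin{proof}[Proof of Corollary~\ref{cor-quartic}]
Write $|\chi|=q^{-\mff(\chi)}$. Let $g(\chi)$ be $1$ if $\chi(\cA)=1$, and $0$
otherwise. In terms of the characters of $F^\times/N_{E/F}E^\times$, the
recursion \eqref{eq-c} gives
$$
c(E)=\begin{cases}
g(\chi)-1&\text{for the group }\langle\chi\rangle\cong C_2,\\
g(\chi)-g(\chi^2)&\text{for the group }\langle\chi\rangle\cong C_4,\\
2-g(\chi)-g(\psi)-g(\chi\psi)+g(\chi)g(\psi)
&\text{for the group }\langle\chi,\psi\rangle\cong V_4.
\end{cases}
$$
The terms $d=1$ and $d=2$ of Theorem~\ref{thm-mass} are therefore the first two
terms of the claimed formula. Since $C_4$ has two generators and $V_4$ has six
ordered bases, (c) and symmetry show that the term $d=4$ is
\begin{equation}\label{eq-four}
\frac18\sum_\chi\big(g(\chi)-g(\chi^2)\big)|\chi|^2|\chi^2|
+\frac1{24}\sum_{\chi,\psi}\big(2-3g(\chi)+g(\chi)g(\psi)\big)|\chi||\psi||\chi\psi|.
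\end{equation}
The first sum is over characters of order $4$, and the second is over ordered
pairs generating a $V_4$.

We may extend these sums to all $\chi$ with $\chi^4=1$ and all pairs with
$\chi^2=\psi^2=1$. Indeed, the trivial character and the trivial pair contribute
$0$. A character $\eta$ of order $2$ adds $\frac18(g(\eta)-1)|\eta|^2$ to the
first part, and the pairs $(1,\eta),(\eta,1),(\eta,\eta)$ together add its
negative to the second. The first part of \eqref{eq-four} is now
$-\frac18\sum z_{a,b}q^{-a-2b}$.

For the second part, let $a,b,b'$ be the conductors of $\chi,\psi,\chi\psi$. Each
of these characters is the product of the other two, so the largest conductor
occurs at least twice. Up to exchanging $b$ and $b'$, either $a\leq b=b'$ or
$b<b'=a$. In both cases,
$$
\kappa(a,b)+\kappa(a,b')=2q^{-a-b-b'}.
$$
The coefficient $2-3g(\chi)+g(\chi)g(\psi)$ is unchanged by
$\psi\mapsto\chi\psi$. We may therefore replace $|\chi||\psi||\chi\psi|$ by
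$\kappa(a,b)$ in the sum. Grouping the pairs by $(a,b)$ gives the last term of
the formula.
\end{proof}

\subsection{$2$-adic fields}

\begin{proof}[Proof of Corollary~\ref{cor-time}]
By duality for finite abelian groups,
\begin{gather*}
\sum_{a\leq i}x_a=[F^\times:U_iF^{\times2}],\qquad
\sum_{a\leq i}y_a=[F^\times:\cA U_iF^{\times2}],\\
\sum_{a\leq i,\ b\leq j}z_{a,b}
=[F^\times:\cA^2U_i^2U_jF^{\times4}]-[F^\times:\cA U_i^2U_jF^{\times4}],
\end{gather*}
where $\cA^2$ and $U_i^2$ are groups of squares. Squaring maps $U_i$ onto
$U_{i+e_F}$ for $i>e_F$, so $U_{3e_F+1}\subseteq F^{\times4}$. We therefore need
only the $O(e_F^2)$ indices with $i,j\leq3e_F+1$.

We compute them from the usual presentation of the unit group. Let the $\omega_r$
lift an $\mathbb{F}_2$-basis of the residue field, and consider the $3N$ elements
$u_{i,r}=1+\omega_r\pi^i$ with $1\leq i\leq3e_F$. Successive approximation writes
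any element of $U_1/U_{3e_F+1}$ as a product of distinct $u_{i,r}$, using $O(N)$
operations in $F$. The expansions of the squares $u_{i,r}^2$ form a triangular
system of relations with determinant $2^{3N}=[U_1:U_{3e_F+1}]$, so they generate
all relations. Adjoining $\pi$ presents $F^\times/F^{\times4}$ as a quotient of
$(\Z/4\Z)^{3N+1}$.

In this presentation, the image of $U_j$ is generated by the $u_{i,r}$ with
$i\geq j$. A unit $u$ has the same class as $u^{1-q^2}\in U_1$, so each generator
of $\cA$ can be expanded in $O(N)$ operations. Each index is thus the order of
the cokernel of a known matrix over $\Z/4\Z$, with $3N+1$ rows and $O(N+s)$
columns. Elimination finds it in $O(N^2(N+s))$ bit operations. Finally, taking
differences and applying Corollary~\ref{cor-quartic} requires $O(e_F^2)$
arithmetic operations on numbers of $O(N)$ bits.
\end{proof}

\begin{remark}
As a check, take $F=\Q_2$ and $\cA=\langle2\rangle$. The nonzero counts are
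$(x_0,x_2,x_3)=(2,2,4)$, $(y_0,y_2,y_3)=(1,1,2)$, and
$(z_{0,0},z_{0,2},z_{0,3},z_{3,4})=(1,1,2,4)$. Corollary~\ref{cor-quartic} gives
the pre-mass
$$
\frac{17}8-\frac{143}{256}-\frac{561}{4096}+\frac{167}{1024}=\frac{6523}{4096}.
$$
The mass is therefore $6523/8192$, the value found by computer in \cite{Mon22}.
\end{remark}

\begin{thebibliography}{Mon24}

\bibitem[Bha07]{Bha07} M.~Bhargava, \emph{Mass formulae for extensions of local
fields, and conjectures on the density of number field discriminants}, Int. Math.
Res. Not. (2007).

\bibitem[Bha14]{Bha14} M.~Bhargava, \emph{The geometric sieve and the density of
squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem[BSW]{BSW} M.~Bhargava, A.~Shankar, and X.~Wang,
\emph{Geometry-of-numbers methods over global fields I: Prehomogeneous vector
spaces}, arXiv:1512.03035.

\bibitem[Bre]{Bre} B.~Breen, \emph{The $2$-Selmer group of $S_n$-number fields of
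even degree}, arXiv:2110.00197.

\bibitem[FV]{FV} I.~B.~Fesenko and S.~V.~Vostokov, \emph{Local fields and their
extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[FLN]{FLN} C.~Frei, D.~Loughran, and R.~Newton, \emph{Number fields with
prescribed norms}, with an appendix by Y.~Harpaz and O.~Wittenberg, Comment.
Math. Helv. \textbf{97} (2022); arXiv:1810.06024.

\bibitem[Ked]{Ked} K.~S.~Kedlaya, \emph{Mass formulas for local Galois
representations}, with an appendix by D.~Gulotta, Int. Math. Res. Not. (2007);
arXiv:math/0511135.

\bibitem[Kly]{Kly} A.~A.~Klyachko, \emph{Tori without affect in semisimple groups}
(Russian), in: Arithmetic and geometry of varieties, Kuibyshev, 1989.

\bibitem[Mon22]{Mon22} S.~Monnet, \emph{$S_4$-quartics with prescribed norms},
arXiv:2210.06992.

\bibitem[Mon24]{Mon24} S.~Monnet, \emph{$S_n$-extensions with prescribed norms},
arXiv:2405.02740.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number
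theory}, Academic Press, 1994.

\bibitem[Ser78]{Ser78} J.-P.~Serre, \emph{Une ``formule de masse'' pour les
extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R.
Acad. Sci. Paris \textbf{286} (1978), 1031--1036.

\bibitem[Ser79]{Ser79} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Vos]{Vos} V.~E.~Voskresenski\u{\i}, \emph{Maximal tori without affect in
semisimple algebraic groups}, Mat. Zametki \textbf{44} (1988), 309--318.

\end{thebibliography}
\end{document}
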